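\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assm}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathsf T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dto}{\overset{d}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Many-sample dimensionality tests for covariance matrices:\\ sharp conditions for normality and exact minimax power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
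We test whether the $p\times p$ covariance matrices of $q$ independent populations span a space of dimension $d$. Mei, Wang and Yao proved asymptotic normality of a sum of sample Gram determinants when $d$ is fixed, the sample sizes are proportional to $p$, $q\to\infty$, $q=o(p^2)$, and eight moments exist. We prove a central limit theorem for an exactly unbiased version of this statistic under four moments. The number of groups may be fixed or arbitrarily large, the dimension or the sample sizes may stay bounded, and $d$ may grow. For well-conditioned Gaussian populations with comparable sample sizes and bounded $d$, our conditions for null normality are also necessary. We obtain the asymptotic power against general alternatives and prove that, when $p$, $q$ and the sample sizes diverge at any relative rates, the test is asymptotically minimax with the exact constant.
\end{abstract}

\tableofcontents

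\section{Introduction}

Procedures that pool several groups of multivariate data rest on relations among the group covariance matrices $\Sigma_1,\dots,\Sigma_q$. Three such relations, in increasing generality, are:
\begin{itemize}
\item[(I)] \emph{equality}: all $\Sigma_i$ coincide;
\item[(II)] \emph{proportionality}: all $\Sigma_i$ are multiples of one unknown matrix;
\item[(III)] \emph{dimensionality}: the $\Sigma_i$ span an unknown space of a given dimension $d$.
\end{itemize}
For two high-dimensional samples, Li and Chen \cite{LC} test (I) with an unbiased estimator of a Frobenius distance; see \cite{CZZ} for one sample. Mei, Wang and Yao \cite{MWY1} treat (I) and (II) in the many-sample setting $q\to\infty$. Optimality of Frobenius-type tests has been studied for the one-sample identity hypothesis. Cai and Ma \cite{CM} found the minimax rate, Butucea and Zgheib \cite{BZ} found sharp constants over ellipsoids, and Hansen, Ploberger and Tong \cite{HPT} found the power envelope for an isotropic prior.

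Hypothesis (III) was introduced by Mei, Wang and Yao \cite{MWY}, whose paper is the closest work and the only treatment of general $d$ that we know. They sum the principal minors of order $d+1$ of an estimated Gram matrix. Their main result, Theorem 2.4, gives a normal limit when $d$ is fixed, each sample size $n_i$ is proportional to $p$, the spectra are bounded, eight moments exist, and $q\to\infty$ with $q=o(p^2)$. They also bound the power from below when $o(q)$ groups leave the span of the others.

Our contributions are the following.
\begin{itemize}
\item[(a)] We estimate the same sum of minors without bias and prove asymptotic normality under four moments, with no prescribed relation among $p$, $q$ and the $n_i$, and with $d$ allowed to grow (Theorem \ref{thm:clt}). The limit law of \cite{MWY} then holds with no upper bound on $q$ (Corollary \ref{cor}).
\item[(b)] In a balanced Gaussian model our conditions are necessary and sufficient (Theorem \ref{thm:sharp}).
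\item[(c)] One formula gives the power against all alternatives that satisfy our assumptions (Theorem \ref{thm:power}). In the many-sample limit, no test has larger asymptotic minimax power (Theorem \ref{thm:minimax}).
\item[(d)] For fixed $d$, a modified test is valid and rate optimal with no condition on the eigenvalues of the Gram matrix (Theorem \ref{thm:safe}).
\end{itemize}

The main tool is a norm bound in an exterior algebra (Lemma \ref{lem:signal}). It controls all orders of the expansion of the statistic at once, with constants free of $p$, $q$, $d$ and the $n_i$. Several other ingredients are borrowed. Removing bias by using distinct indices goes back to Hoeffding \cite{Hoe} and underlies \cite{CZZ,LC,MWY1}. Sample splitting is used for high-dimensional inference in \cite{KR,BCLQ}, and multilinear expansions of determinants are used for rank testing in \cite{JP}. Our variance estimator follows the jackknife analysis of \cite{ES}. The normal approximation uses Lindeberg replacement with small influences, as in \cite{MOO}. The lower bound computes the second moment of a likelihood ratio through a cycle decomposition, as is done for hidden permutations in \cite{EH}.

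Section \ref{sec:main} states the results and compares them with \cite{MWY1,MWY}. The proofs are in Appendices \ref{app:aux}--\ref{app:safe}.

\section{Main Results}\label{sec:main}

\subsection{Basic settings and assumptions}

We observe $q$ independent samples. The $i$th consists of $n_i\ge4$ independent copies $x_{i1},\dots,x_{in_i}$ of a centered vector $x_i\in\R^p$ with covariance matrix $\Sigma_i$. Let $\cH$ be the space of symmetric $p\times p$ matrices, with inner product $\ip AB=\tr(AB)$ and dimension $D=p(p+1)/2$. Let $\cH_0$ be the span of the $\Sigma_i$. For a given $1\le d<q$ we test
\[
H_0:\ \dim\cH_0=d\qquad\text{versus}\qquad H_1:\ \dim\cH_0>d .
\]
Except in Theorem \ref{thm:safe}, we assume $\dim\cH_0\ge d$. Limits are taken along a sequence of problems in which $p$, $q$, $d$, the $n_i$ and the distributions may all vary. The letters $c,C$ denote positive constants that do not vary along the sequence. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

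Put $Y_{ia}=x_{ia}x_{ia}^\T$, and let $\Gamma_i$ be its covariance operator on $\cH$. Set $N_{ij}=n_in_j$ for $i\ne j$, $N_{ii}=n_i(n_i-1)$, and
\[
\sigma^2=\sum_{i=1}^q\frac{(\tr\Sigma_i^2)^2}{N_{ii}},\qquad
\tau=\max_i\frac{\|\Sigma_i\|^2}{n_i},\qquad
\tau'=\max_i\frac{\tr\Sigma_i^2}{n_i^2}.
\]
Here $\sigma$ is the overall noise level, and $\tau\le\sigma$.

\begin{assm}\label{a1}
$x_i=\Sigma_i^{1/2}z_i$, where $z_i$ has independent entries with mean zero and variance one. The fourth powers of all entries, over all groups and all problems in the sequence, are uniformly integrable.
\end{assm}

\begin{assm}\label{a2}
$\tau+\tau'=o(\sigma)$.
\end{assm}

Assumption \ref{a2} says that no single direction and no single observation dominates the noise. Let $\Omega_i$ be the operator $B\mapsto\Sigma_iB\Sigma_i$ on $\cH$. The identity
\begin{equation}\label{eq:qf}
\Var(z^\T Bz)=2\|B\|_F^2+\sum_a(\E z_a^4-3)B_{aa}^2
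\end{equation}
gives $\Gamma_i\preceq C\Omega_i$. Also $\|\Omega_i\|=\|\Sigma_i\|^2$ and $\|\Omega_i\|_F^2=\{(\tr\Sigma_i^2)^2+\tr\Sigma_i^4\}/2\le(\tr\Sigma_i^2)^2$.

We call the design \emph{regular} if, with $n=\min_in_i$,
\[
\max_in_i\le Cn,\qquad \max_i\|\Sigma_i\|\le C,\qquad \sum_i\tr\Sigma_i\ge cpq .
\]
The designs of \cite{MWY} are regular. In a regular design the Cauchy--Schwarz inequality gives $\sigma\asymp p\sqrt q/n$, so Assumption \ref{a2} holds as soon as $pq\to\infty$ and $nq\to\infty$.

\subsection{The population Gram matrix}

Let $G=(\ip{\Sigma_i}{\Sigma_j})_{i,j\le q}$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_q\ge0$ and principal submatrices $G_J$. The quantity
\[
e_k=\sum_{|J|=k}\det G_J,\qquad e_0=1,
\]
is the $k$th elementary symmetric polynomial of the $\lambda_j$. The parameter of \cite{MWY} is $M_p^{(k)}=e_k/\{p^k\binom qk\}$, and $H_0$ means $e_{d+1}=0$. Define
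\[
\Delta=\sum_{j>d}\lambda_j,\qquad \eta=\sum_{j\le d}\frac1{\lambda_j},\qquad
\theta=\frac{e_{d+1}}{e_d},\qquad \kappa=\frac{e_{d-1}}{e_d}.
\]
By the Eckart--Young theorem, $\Delta$ is the sum of squared distances from the $\Sigma_i$ to the best-fitting subspace of dimension $d$. It is our measure of departure from $H_0$.

\begin{lem}\label{lem:sym}
We have $\kappa\le\eta$, with equality under $H_0$, and
\[
\kappa\theta\le1,\qquad \max\Big\{\frac{\Delta}{d+1},\frac{\Delta}{1+\eta\Delta}\Big\}\le\theta\le\Delta .
\]
\end{lem}

\begin{proof}
By Newton's inequalities $(e_k)$ is log-concave, so $\kappa\theta\le1$. Every set of $d+1$ indices contains one larger than $d$, so $e_{d+1}\le\Delta e_d$. With $\lambda_J=\prod_{j\in J}\lambda_j$,
\[
(d+1)e_{d+1}=\sum_{|J|=d}\lambda_J\sum_{a\notin J}\lambda_a\ge\Delta e_d .
\]
Let $e'_k$ be formed from $\lambda_2,\dots,\lambda_q$. If $\Delta>0$, then
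\[
\frac{e_d}{e_{d+1}}=\frac{\lambda_1e'_{d-1}+e'_d}{\lambda_1e'_d+e'_{d+1}}\le\frac1{\lambda_1}+\frac{e'_{d-1}}{e'_d},
\]
and induction on $d$ gives $1/\theta\le\eta+1/\Delta$. The same bound with $d-1$ in place of $d$ gives $\kappa\le\eta$. The equality under $H_0$ is immediate.
\end{proof}

The next condition asks that the first $d$ directions stand out from the noise.

\begin{assm}\label{a3}
Either $\eta\sigma\to0$, or $d$ is bounded and $\kappa\sigma\to0$.
\end{assm}

For example, in a regular design with $\lambda_d\ge cpq/d$, it holds whenever $d^2=o(n\sqrt q)$.

\subsection{An unbiased estimator of the Gram determinants}

Put $T_0=1$ and
\[
T_k=\sum_{|J|=k}\ \frac1{\prod_{i\in J}N_{ii}}\sum_{(a_i\ne b_i)_{i\in J}}
\det\big[(x_{ia_i}^\T x_{jb_j})^2\big]_{i,j\in J}.
\]
The inner sum chooses an ordered pair of distinct observations from each group in $J$. One is used in the row of that group and the other in its column. For $A,B\in\cH^q$ let
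\[
F_k(A,B)=\sum_{|J|=k}\det\big[\ip{A_i}{B_j}\big]_{i,j\in J}.
\]
Thus $e_k=F_k(M,M)$, where $M=(\Sigma_1,\dots,\Sigma_q)$.

\begin{lem}\label{lem:split}
$\E T_k=e_k$. Moreover, split each sample independently and uniformly at random into parts of sizes $\lfloor n_i/2\rfloor$ and $\lceil n_i/2\rceil$, and let $A_i,B_i$ be the averages of $Y_{ia}$ over the two parts. Then $T_k=\E\{F_k(A,B)\mid\text{data}\}$.
\end{lem}

\begin{proof}
Each determinant in $T_k$ is linear in each of the $2k$ independent matrices $Y_{ia_i},Y_{ib_i}$. This proves the first claim. The second follows from the same multilinearity and $\E(A_i\otimes B_i\mid\text{data})=N_{ii}^{-1}\sum_{a\ne b}Y_{ia}\otimes Y_{ib}$.
\end{proof}

\subsection{The test statistic and its asymptotic properties}

The function $F_k$ is affine in each $A_i$ and each $B_j$. Write $\partial_{ij}F_k(A,B)[U,U']$ for its mixed derivative in $A_i$ and $B_j$ in the directions $U,U'\in\cH$. Define a self-adjoint operator $K=(K_{ij})$ on $\cH^q$ by
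\[
e_d\ip U{K_{ij}U'}=\partial_{ij}F_{d+1}(M,M)[U,U'] .
\]
Let $\Pi_J^\perp$ project onto the orthogonal complement of $\{\Sigma_j:j\in J\}$. Taking Schur complements gives
\begin{equation}\label{eq:Kii}
K_{ii}=\frac1{e_d}\sum_{|J|=d,\ i\notin J}\det(G_J)\,\Pi_J^\perp,\qquad\text{so}\qquad 0\preceq K_{ii}\preceq I .
\end{equation}
Put $R_i=K_{ii}\Sigma_i$ and
\[
s_0^2=2\sum_{i,j}\frac{\|\Gamma_i^{1/2}K_{ij}\Gamma_j^{1/2}\|_F^2}{N_{ij}},\qquad
s_1^2=4\sum_i\frac{\ip{R_i}{\Gamma_iR_i}}{n_i},\qquad s^2=s_0^2+s_1^2 .
\]
Under $H_0$ every $R_i$ vanishes, so $s=s_0$. The last assumption excludes a degenerate variance.

\begin{assm}\label{a4}
$s\ge c\bar s$, where $\bar s^2=\sigma^2+\sum_i\ip{R_i}{\Omega_iR_i}/n_i$.
\end{assm}

\begin{lem}\label{lem:reg}
Suppose that Assumption \ref{a1} holds and the design is regular.
\begin{itemize}
\item[(a)] If $\Sigma_i\succeq cI$ for all $i$, all fourth moments are at least $1+c$, and $d\le(1-c)\min(q,D)$, then Assumption \ref{a4} holds.
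\item[(b)] If $d=o(\min(q,p^2))$ and either $d$ or $\eta\Delta$ is bounded, then $s_0\sim2\sigma$. If also $n=O(p)$ or $\Delta=O(\sigma)$, then Assumption \ref{a4} holds.
\end{itemize}
\end{lem}

\begin{thm}\label{thm:clt}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and that either $d$ or $\eta\Delta$ is bounded. Then
\[
\frac{T_{d+1}-e_{d+1}}{e_d\,s}\dto\mathcal N(0,1).
\]
In particular, $T_{d+1}/(e_ds_0)\dto\mathcal N(0,1)$ under $H_0$, whether or not $d$ is bounded.
\end{thm}

The lemma and the theorem are proved in Appendix \ref{app:clt}. Together they cover fixed $q$ with $p,n\to\infty$ at any rates, and $q\to\infty$ with $p$, $n$ or both fixed. The theorem itself needs neither bounded spectra nor comparable sample sizes. The next result, proved in Appendix \ref{app:sharp}, shows that its range cannot be enlarged in the balanced case.

\begin{thm}\label{thm:sharp}
Suppose that the data are Gaussian, the design is regular, $\Sigma_i\succeq cI$ for all $i$, $d\le(1-c)\min(q,D)$, and $H_0$ holds.
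\begin{itemize}
\item[(a)] $\Var(T_{d+1})\sim e_d^2s_0^2$ if and only if $\eta\sigma\to0$.
\item[(b)] For bounded $d$, $T_{d+1}/(e_ds_0)\dto\mathcal N(0,1)$ if and only if $pq\to\infty$ and $\eta\sigma\to0$.
\end{itemize}
\end{thm}

To estimate the variance, put $m_i=\lfloor n_i/4\rfloor$. Let $A_i$ be the average of the first $2m_i$ matrices $Y_{ia}$ and $B_i$ the average of the next $2m_i$. For $a\le m_i$ let $\Xi_{ia}=Y_{i,2a-1}-Y_{i,2a}$ and $\Xi'_{ia}=Y_{i,2m_i+2a-1}-Y_{i,2m_i+2a}$. Define
\begin{equation}\label{eq:Vhat}
\hat V_k=\sum_{i,j}\frac1{2N_{ij}m_im_j}\sum_{a\le m_i,\ b\le m_j}\big\{\partial_{ij}F_k(A,B)[\Xi_{ia},\Xi'_{jb}]\big\}^2 .
\end{equation}

\begin{thm}\label{thm:var}
Under the conditions of Theorem \ref{thm:clt}, $\hat V_{d+1}=e_d^2\{s_0^2+o_P(\sigma^2)\}$. Hence $T_{d+1}/\hat V_{d+1}^{1/2}\dto\mathcal N(0,1)$ under $H_0$.
\end{thm}

The proof is in Appendix \ref{app:var}. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Our test at level $\alpha\in(0,1)$ is
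\[
\phi=\mathbf 1\{T_{d+1}>z_\alpha\hat V_{d+1}^{1/2}\}.
\]

\begin{rem}\label{rem:mc}
Up to sign, $F_k(A,B)$ is a coefficient of the characteristic polynomial of a $q\times q$ matrix. Each derivative in \eqref{eq:Vhat} is an exact second difference of $F_k$. Theorems \ref{thm:clt}, \ref{thm:var} and \ref{thm:power} remain true if $T_{d+1}$ is replaced by the average of $F_{d+1}(A,B)$ over any diverging number of independent random splits (see Appendix \ref{app:var}). That version runs in polynomial time even when $d$ grows.
\end{rem}

\subsection{The analysis of power}

\begin{thm}\label{thm:power}
Under Assumptions \ref{a1}--\ref{a4}, for any $d$ and any $\Delta\ge0$,
\[
\E\phi=\Phi(\Delta/s_0-z_\alpha)+o(1).
\]
If $\Delta/\sigma\to\infty$, then $\E\phi\to1$ even without Assumption \ref{a4}.
\end{thm}

The proof is in Appendix \ref{app:var}. To state optimality, put $s_*=2p(\sum_in_i^{-2})^{1/2}$ and fix $c\in(0,1)$. For a sequence $\delta\to0$, let $\Theta$ be the set of $q$-tuples of covariance matrices with
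\[
\max_i\|\Sigma_i\|\le1,\qquad \sum_i\tr\Sigma_i\ge cpq,\qquad \lambda_d>0,\qquad \eta s_*\le\delta .
\]
Let $\Theta_0$ be the subset where $\Delta=0$. For $\gamma>0$ let $\Theta_\gamma$ be the subset where $\Delta\ge\gamma s_*$.

\begin{thm}\label{thm:minimax}
Let the data be Gaussian. Suppose that $p,q,n\to\infty$, $\max_in_i\le Cn$, $d\le p$, $d=o(q)$ and $d^2/(n\sqrt q)=o(\delta)$. For every fixed $\gamma>0$,
\[
\sup_{\Theta_0}|\E\phi-\alpha|\to0,\qquad \inf_{\Theta_\gamma}\E\phi\to\Phi(\gamma-z_\alpha).
\]
Every sequence of tests $\psi$ with $\limsup\sup_{\Theta_0}\E\psi\le\alpha$ satisfies $\limsup\inf_{\Theta_\gamma}\E\psi\le\Phi(\gamma-z_\alpha)$.
\end{thm}

The proof is in Appendix \ref{app:minimax}. The condition on $\delta$ is almost forced. Since $\eta\ge d^2/\tr G\ge d^2/(pq)$, the set $\Theta$ is empty unless $d^2/(n\sqrt q)=O(\delta)$.

Assumption \ref{a3} excludes nulls that are close to dimension less than $d$, a known difficulty for rank tests \cite{CF}. A preliminary check removes this restriction. Define the events
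\[
\mathcal E_k(y)=\{T_j>y\hat V_1^{1/2}T_{j-1}\text{ for }j=1,\dots,k\}.
\]
For a constant $y_0$ and any sequence $\omega\to\infty$, let $\phi^*=\phi\cdot\mathbf 1\{\mathcal E_d(\omega)\cup\mathcal E_{d+1}(y_0)\}$.

\begin{thm}\label{thm:safe}
Suppose that Assumption \ref{a1} holds, the design is regular, $p,q\to\infty$, and $d$ is fixed. There is a $y_0$, depending only on $d$, $\alpha$ and the bound on the fourth moments, such that:
\begin{itemize}
\item[(a)] $\limsup\E\phi^*\le\alpha$ whenever $\dim\cH_0\le d$;
\item[(b)] $\E\phi^*\to1$ whenever $\Delta/\sigma\to\infty$;
\item[(c)] $\E\phi^*=\Phi(\Delta/(2\sigma)-z_\alpha)+o(1)$ whenever $\lambda_d/(\omega\sigma)\to\infty$.
\end{itemize}
\end{thm}

The proof is in Appendix \ref{app:safe}. When $n\to\infty$, Theorem \ref{thm:minimax} shows that the rate $p\sqrt q/n$ in (b) is optimal. We do not determine the exact minimax power when $\lambda_d=O(\sigma)$ or when one of $p,q,n$ is bounded.

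\subsection{Comparison with the tests in \cite{MWY1,MWY}}

The proof of Theorem 2.4 in \cite{MWY} treats $M_p^{(d)}$ as bounded away from zero and the eighth moments as uniformly bounded. We read that theorem with these conventions. Its hypotheses then imply those of the following result.

\begin{cor}\label{cor}
Suppose that Assumption \ref{a1} holds, the design is regular, $d$ is fixed, $p,q\to\infty$, $n=O(p)$, and $\liminf M_p^{(d)}>0$. Then $\tilde M_p=T_{d+1}/\{p^{d+1}\binom q{d+1}\}$ satisfies
\[
\frac{\sqrt q\,p\,(\tilde M_p-M_p^{(d+1)})}{(d+1)M_p^{(d)}\{(4\sigma^2+s_1^2)/q\}^{1/2}}\dto\mathcal N(0,1).
\]
\end{cor}

\begin{proof}
We have $e_d\ge c(pq)^d$ and $e_{d-1}\le C(pq)^{d-1}$, so $\kappa\sigma\le C/(n\sqrt q)\to0$. Apply Lemma \ref{lem:reg}(b) and Theorem \ref{thm:clt}, and use $\binom qd/\binom q{d+1}\sim(d+1)/q$.
\end{proof}

In the setting and notation of \cite{MWY}, $\sigma^2\sim q\beta_p$, and \eqref{eq:Kii} gives $(M_p^{(d)})^2s_1^2=4q(1-d/q)^2r_p^{(d)}$. The asymptotic variances therefore agree, so removing the bias costs no efficiency.

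The restriction $q=o(p^2)$ in \cite{MWY} reflects a real bias. Take $d=1$, $\Sigma_i=I$, $n_i=p$ and Gaussian data, with sample covariance matrices $S_i$. A plug-in determinant with unbiased diagonal entries and off-diagonal entry $\tr(S_1S_2)/p$ has mean
\[
-\Var\{\tr(S_1S_2)/p\}=-(6+2/p)/p^2 .
\]
After scaling by $\sqrt q\,p$, this bias is of order $\sqrt q/p$.

For $d=1$, the paper \cite{MWY1} already allows any $q\to\infty$, by estimating a different proportionality distance without bias. It assumes $n_i\asymp p$, bounded spectra and eight moments. Theorem \ref{thm:clt} relaxes these requirements in that case too.

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

Let $\cF_l=\wedge^l\R^q\otimes\wedge^l\cH$, where wedges of orthonormal vectors have norm one. The product
\[
(f\otimes g)(f'\otimes g')=(f\wedge f')\otimes(g\wedge g')
\]
makes $\bigoplus_l\cF_l$ a commutative algebra, because the two signs cancel. Identify $A\in\cH^q$ with $\sum_i\mathbf u_i\otimes A_i\in\cF_1$, where $(\mathbf u_i)$ is the standard basis of $\R^q$. Then
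\[
A^{[l]}:=\frac{A^l}{l!}=\sum_{|J|=l}\Big(\bigwedge_{i\in J}\mathbf u_i\Big)\otimes\Big(\bigwedge_{i\in J}A_i\Big),
\qquad F_k(A,B)=\ip{A^{[k]}}{B^{[k]}} .
\]
Let $\Lambda_{j,l}$ be the squared operator norm of the map $\psi\mapsto M^{[j]}\psi$ on $\cF_l$. In particular $\Lambda_{j,0}=e_j$.

\begin{lem}\label{lem:signal}
Let $t\ge\kappa$ satisfy $t\theta\le1$, and put $w=1+\min(d,\eta/t)$. For all $j,l\ge0$,
\[
\Lambda_{j,l}\le e_d\,t^{d-j}(3w)^l .
\]
\end{lem}

\begin{proof}
By log-concavity and the choice of $t$,
\begin{equation}\label{eq:mode}
t^ie_i\le t^de_d\qquad\text{for all }i .
\end{equation}
Put $x_a=t\lambda_a$, $\zeta_a=\min(x_a,1/x_a)^{1/2}$ and $v=\sum_a\zeta_a^2$. A set used as a subscript of $\lambda$, $\zeta$ or $\mathsf y$ denotes a product over that set.

\emph{Step 1: $1+v\le3w$.} A sum of independent Bernoulli variables with means $x_a/(1+x_a)$ has probabilities proportional to $t^ie_i$. By \eqref{eq:mode}, $d$ is a mode. Darroch's theorem \cite{Dar} states that every mode of a sum of independent Bernoulli variables is within one of its mean. Hence, with $u=\sum_{a\le d}\min(1,1/x_a)\le w-1$,
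\[
\sum_{a>d}\frac{x_a}{1+x_a}\le1+\sum_{a\le d}\frac1{1+x_a}\le1+u .
\]
Since $\min(x,1/x)\le2x/(1+x)$, we get $v\le u+2(1+u)$, which proves the claim.

\emph{Step 2: reduction to sums over subsets.} Take a singular value decomposition $M=\sum_{a\le\min(q,D)}\lambda_a^{1/2}\mathsf y_a$, where $\mathsf y_a=f_a\otimes g_a$ and $(f_a)$, $(g_a)$ are orthonormal bases of $\R^q$ and $\cH$. As $\mathsf y_a^2=0$, we have $M^{[j]}=\sum_{|J|=j}\lambda_J^{1/2}\mathsf y_J$.

The space $\cF_l$ has the orthonormal basis of wedges $f_I\otimes g_{I'}$, $|I|=|I'|=l$. Up to sign, such an element equals $\mathsf y_U\psi_0$, where $U=I\cap I'$ and $\psi_0=f_{I\setminus U}\otimes g_{I'\setminus U}$. Multiplication by $\mathsf y_J$ sends it to $\mathsf y_{J\cup U}\psi_0$ if $J$ avoids $I\cup I'$, and to zero otherwise. Different $\psi_0$ thus have orthogonal images, and we may fix $\psi_0$.

Let $O$ be the set of indices $a\le\min(q,D)$ that do not occur in $\psi_0$. Consider $\psi=\sum_U\psi_U\mathsf y_U\psi_0$, where $U$ runs over the subsets of $O$ of a fixed size $l'\le l$. Then
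\begin{equation}\label{eq:UU}
\|M^{[j]}\psi\|^2=\sum_{U,U'}\psi_U\psi_{U'}\,\lambda_{U\triangle U'}^{1/2}\;
e_{j-h}\big(\lambda_a:a\in O\setminus(U\cup U')\big),\qquad h=|U\setminus U'| .
\end{equation}
Here the last factor is an elementary symmetric polynomial, equal to zero if $h>j$.

\emph{Step 3: the bound.} Let $Z=\{a\in U\triangle U':x_a>1\}$. Comparing monomials and using \eqref{eq:mode},
\[
\lambda_Z\,e_{j-h}\big(\lambda_a:a\in O\setminus(U\cup U')\big)\le e_{j-h+|Z|}\le e_d\,t^{d-j+h-|Z|}.
\]
Since $|U\triangle U'|=2h$, the coefficient of $\psi_U\psi_{U'}$ in \eqref{eq:UU} is at most $e_dt^{d-j}\zeta_{U\triangle U'}$. Finally,
\begin{align*}
\sum_{U,U'}|\psi_U\psi_{U'}|\,\zeta_{U\triangle U'}
&\le\sum_{h=0}^{l'}\ \sum_{|I|=l'-h}\Big(\sum_{U\supset I}|\psi_U|\,\zeta_{U\setminus I}\Big)^2\\
&\le\sum_{h=0}^{l'}v^h\sum_{|I|=l'-h}\ \sum_{U\supset I}\psi_U^2=(1+v)^{l'}\|\psi\|^2 .
\end{align*}
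The first inequality holds because $I=U\cap U'$ is among the terms on the right. The second is the Cauchy--Schwarz inequality. Step 1 completes the proof.
\end{proof}

\begin{lem}\label{lem:noise}
Let $X_1,\dots,X_q$ be independent centered elements of $\cH$ with covariance operators $V_i\preceq4\Gamma_i/n_i$. The second moment operator $\mathcal C_l$ of $X^{[l]}$ satisfies $\|\mathcal C_l\|_F\le(C\sigma)^l$ for all $l\ge0$, and $\|\mathcal C_l\|\le C\tau^l$ for $l=1,2$.
\end{lem}

\begin{proof}
Let $l\ge1$. The operator $\mathcal C_l$ is block diagonal, and its block $\mathcal C_J$ is the covariance of $\bigwedge_{i\in J}X_i$. Fix $J$ with $V_i\ne0$ for all $i\in J$; the other blocks vanish. Write $V_i/\|V_i\|_F=\sum_rb_{ir}\otimes b_{ir}$, and let $V$ be the sum of these $l$ operators.

By the Cauchy--Binet formula, $\wedge^lV$ is the sum of $(\bigwedge b_{ir})^{\otimes2}$ over all sets of $l$ pairs $(i,r)$. The sets containing one pair for each $i$ contribute $\mathcal C_J/\prod_{i\in J}\|V_i\|_F$, and all other terms are positive semidefinite. Also $\|\wedge^lV\|_F^2\le\|V\|_F^{2l}/l!\le l^{2l}/l!$. Therefore
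\[
\|\mathcal C_l\|_F^2\le\frac{l^{2l}}{l!}\sum_{|J|=l}\prod_{i\in J}\|V_i\|_F^2
\le\Big(\frac{l^l}{l!}\Big)^2\Big(\sum_i\|V_i\|_F^2\Big)^l\le(C\sigma)^{2l}.
\]
The operator norm bounds follow from $\|V_i\|\le C\tau$, because the map $x\otimes y\mapsto x\wedge y$ has norm at most $\sqrt2$.
\end{proof}

Index the observations by $\mu=(i,a)$, write $x_\mu=\Sigma_i^{1/2}z_\mu$, and put $\chi_\mu=z_\mu z_\mu^\T-I$. Thus $\xi_\mu:=Y_\mu-\Sigma_i=\Omega_i^{1/2}\chi_\mu$.

\begin{lem}\label{lem:trunc}
Under Assumption \ref{a1}, for each $\rho>0$ there are centered $\bar\chi_\mu\in\cH$, each a function of $z_\mu$, such that for all $B\in\cH$,
\[
\E\ip B{\chi_\mu-\bar\chi_\mu}^2\le\rho\|B\|_F^2,\qquad \E\ip B{\bar\chi_\mu}^4\le C_\rho\|B\|_F^4 .
\]
Moreover, for $b\in\cH$ and operators $H_\nu$ on $\cH$,
\begin{equation}\label{eq:four}
\E\Big\langle\bar\chi_\mu,\,b+\sum_{\nu\ne\mu}H_\nu\bar\chi_\nu\Big\rangle^4\le C_\rho\Big(\|b\|_F^2+\sum_\nu\|H_\nu\|_F^2\Big)^2 .
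\end{equation}
This also holds if some of the $\bar\chi$'s are replaced by independent Gaussian elements with the same first two moments.
\end{lem}

\begin{proof}
Truncate the entries of $z$ at a large fixed level and recenter them to obtain $\bar z$. Put $\bar\chi=\bar z\bar z^\T-\E\bar z\bar z^\T$. The entries of $\chi-\bar\chi$ on and above the diagonal are uncorrelated. Their variances are uniformly small, because $\E(z_a-\bar z_a)^4$ is. This gives the first bound. The second is the moment form of the Hanson--Wright inequality \cite{RV} for independent bounded centered variables.

For \eqref{eq:four}, let $W=b+\sum_{\nu\ne\mu}H_\nu\bar\chi_\nu$, with coordinates $W_r$ in an orthonormal basis $(g_r)$. Conditioning on $W$ and using Minkowski's inequality bounds the left side by
\[
C_\rho\E\|W\|_F^4\le C_\rho\Big\{\sum_r(\E W_r^4)^{1/2}\Big\}^2 .
\]
Each $W_r$ is a constant plus independent centered terms. Expanding its fourth power gives $(\E W_r^4)^{1/2}\le C_\rho(\ip b{g_r}^2+\sum_\nu\|H_\nu^*g_r\|_F^2)$. Now sum over $r$. Gaussian elements obey the same fourth moment bound.
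\end{proof}

\begin{lem}\label{lem:clt}
Let $H=(H_{\mu\nu})$ be self-adjoint with zero diagonal blocks, and put
\[
S=\sum_\mu\ip{b_\mu}{\chi_\mu}+\sum_{\mu\ne\nu}\ip{\chi_\mu}{H_{\mu\nu}\chi_\nu},\qquad
\iota_\mu=\|b_\mu\|_F^2+\sum_\nu\|H_{\mu\nu}\|_F^2 .
\]
If Assumption \ref{a1} holds, $\Var S=1$, $\sum_\mu\iota_\mu=O(1)$, $\max_\mu\iota_\mu\to0$ and $\|H\|\to0$, then $S\dto\mathcal N(0,1)$.
\end{lem}

\begin{proof}
Replacing $\chi$ by $\bar\chi$ gives a variable $\bar S$ with $\E(S-\bar S)^2\le C\rho$ for $\rho\le1$, by orthogonality. Next replace the $\bar\chi_\mu$, one at a time, by Gaussian elements with the same first two moments. The form is affine in each argument. Taylor's formula and \eqref{eq:four} show that the characteristic function at a fixed $u$ changes by at most $C_\rho|u|^3\sum_\mu\iota_\mu^{3/2}\to0$.

The Gaussian form can be diagonalized as $\sum_r\{\beta_rN_r+h_r(N_r^2-1)\}$, with independent standard normal $N_r$. Here $\max_r|h_r|\le C\|H\|\to0$ and $\sum_r(\beta_r^2+2h_r^2)=\Var\bar S$. Its log characteristic function is
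\[
\sum_r\Big\{-\tfrac12\log(1-2\mathrm iuh_r)-\mathrm iuh_r-\frac{u^2\beta_r^2}{2(1-2\mathrm iuh_r)}\Big\}=-\frac{u^2}2\Var\bar S+o(1).
\]
Finally let $\rho\downarrow0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:clt} and Lemma \ref{lem:reg}}\label{app:clt}

\subsection*{The expansion}

Let $X$ and $X'$ be independent families as in Lemma \ref{lem:noise}. The binomial formula gives
\[
F_k(M+X,M+X')=\sum_{l,m=0}^kZ_{lm},\qquad Z_{lm}=\ip{M^{[k-l]}X^{[l]}}{M^{[k-m]}(X')^{[m]}} .
\]
Each $Z_{lm}$ is a sum of components that are multilinear in $l$ of the $X_i$ and $m$ of the $X'_j$. Components with different sets of arguments are orthogonal in $L^2$, and $Z_{00}=e_k$.

We can write $Z_{lm}=\ip{X^{[l]}}{W(X')^{[m]}}$ with a deterministic operator $W$ such that $\|W\|^2\le\Lambda_{k-l,l}\Lambda_{k-m,m}$. Then $\E Z_{lm}^2=\tr(\mathcal C_lW\mathcal C'_mW^*)\le\|W\|^2\|\mathcal C_l\|_F\|\mathcal C'_m\|_F$. For $m=0$ the operator norm of $\mathcal C_l$ suffices. Hence
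\begin{equation}\label{eq:Zlm}
\E Z_{lm}^2\le\Lambda_{k-l,l}\Lambda_{k-m,m}(C\sigma)^{l+m},\qquad
\E Z_{l0}^2\le Ce_k\Lambda_{k-l,l}\,\tau^l\quad(l=1,2).
\end{equation}

Now let $k=d+1$. In Lemma \ref{lem:signal} choose $t=\kappa$ if $d$ is bounded, and $t=\min(\eta,1/\theta)$ otherwise. Both choices are admissible by Lemma \ref{lem:sym}. In the first case $w\le d+1$. In the second case $w\le2+\eta\theta$ and $tw\le2\eta$. Thus $w$ is bounded if $d$ or $\eta\Delta$ is, and Assumption \ref{a3} gives
\begin{equation}\label{eq:eps}
\epsilon:=tw\sigma\to0,\qquad w\sigma\le C\sigma+o(\theta).
\end{equation}
Lemma \ref{lem:signal} reads $\Lambda_{k-l,l}\le3we_d(3tw)^{l-1}$. So \eqref{eq:Zlm} yields
\begin{equation}\label{eq:terms}
\begin{aligned}
\E Z_{lm}^2&\le Ce_d^2w^2\sigma^2(C\epsilon)^{l+m-2}&&(l,m\ge1),\\
\E Z_{20}^2&\le Ce_d^2w^2\,t\theta\,\tau^2,\\
\E Z_{l0}^2&\le Ce_d^2w^2\,t\theta\,\sigma^2(C\epsilon)^{l-2}&&(l\ge3),
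\end{aligned}
\end{equation}
and the same bounds hold for $Z_{0l}$. The constants depend only on the bound for the fourth moments.

The first terms are $Z_{10}=e_d\sum_i\ip{X_i}{R_i}$ and $Z_{11}=e_d\ip X{KX'}$. If $W_1$ denotes multiplication by $M^{[d]}$ on $\cF_1$, then $e_dK=W_1^*W_1$ and $e_d(R_i)_i=W_1^*M^{[d+1]}$. Consequently
\begin{equation}\label{eq:KR}
0\preceq K\preceq3wI,\qquad \sum_i\|R_i\|_F^2\le3w\theta,\qquad s_1^2\le C(\bar s^2-\sigma^2)\le Cw\theta\tau .
\end{equation}

Apply the expansion to each split in Lemma \ref{lem:split}, and average over splits. With $\mu=(i,a)$ and $\nu=(j,b)$, we get
\begin{equation}\label{eq:exp}
\frac{T_{d+1}-e_{d+1}}{e_d}=\mathcal L+\mathcal Q+\mathcal R,\qquad
\mathcal L=\sum_\mu\frac{2\ip{R_i}{\xi_\mu}}{n_i},\qquad
\mathcal Q=\sum_{\mu\ne\nu}\frac{\ip{\xi_\mu}{K_{ij}\xi_\nu}}{N_{ij}} .
\end{equation}
The variables $\mathcal L$ and $\mathcal Q$ are uncorrelated, with variances $s_1^2$ and $s_0^2$. When $\epsilon$ is small, Jensen's inequality, \eqref{eq:terms} and $t\theta\le1$ give
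\begin{equation}\label{eq:rem}
\E\mathcal R^2\le Cw^2(\epsilon\sigma^2+t\theta\,\tau^2).
\end{equation}

Finally put $\tilde K_{ij}=\Omega_i^{1/2}K_{ij}\Omega_j^{1/2}$ and $\mathcal O=\bigoplus_j\Omega_j/n_j$. Let $\mathcal O_i$ keep only the $i$th block of $\mathcal O$. Since $\|\mathcal O\|_F\le\sigma$,
\begin{equation}\label{eq:inf}
\sum_j\frac{\|\tilde K_{ij}\|_F^2}{n_i^2n_j}=\frac{\tr(\mathcal O_iK\mathcal OK)}{n_i}\le\|K\|^2\tau'\sigma,\qquad
\sum_{i,j}\frac{\|\tilde K_{ij}\|_F^2}{n_in_j}\le\|K\|^2\sigma^2 .
\end{equation}
In particular $s_0\le Cw\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Here $w$ is bounded. By \eqref{eq:rem} and Assumptions \ref{a2}--\ref{a4}, $\mathcal R=o_P(s)$. The sum $\mathcal L+\mathcal Q$ has the form in Lemma \ref{lem:clt}, with $b_\mu=2\Omega_i^{1/2}R_i/n_i$ and $H_{\mu\nu}=\tilde K_{ij}/N_{ij}$ for $\mu\ne\nu$.

By \eqref{eq:Kii}, $\|R_i\|_F\le\|\Sigma_i\|_F$, so $\|b_\mu\|_F^2\le4\tau\sigma$. Together with \eqref{eq:inf}, this gives
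\[
\sum_\mu\iota_\mu\le C\bar s^2=O(s^2),\qquad \max_\mu\iota_\mu\le C(\tau+\tau')\sigma=o(s^2).
\]
The operator with blocks $\tilde K_{ij}/(n_in_j)$ at all pairs $(\mu,\nu)$ has norm $\|\mathcal O^{1/2}K\mathcal O^{1/2}\|\le\tau\|K\|$. The operator $H$ differs from it by
\[
\bigoplus_iN_{ii}^{-1}(n_i^{-1}\mathbf 1\mathbf 1^\T-I_{n_i})\otimes\tilde K_{ii},
\]
which has norm at most $\tau$. Thus $\|H\|\le C\tau=o(s)$, and Lemma \ref{lem:clt} applies to $(\mathcal L+\mathcal Q)/s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
(a) By \eqref{eq:qf}, $\Gamma_i\succeq c\,\Omega_i$ and $\Gamma_i\succeq cI$. The first relation gives $s_1^2\ge c(\bar s^2-\sigma^2)$. By \eqref{eq:Kii}, $\sum_i\tr K_{ii}=(q-d)(D-d)$. Hence
\[
s_0^2\ge\frac c{n^2}\sum_i\|K_{ii}\|_F^2\ge\frac{c\,(q-d)^2(D-d)^2}{n^2qD}\ge c\sigma^2 .
\]

(b) Here $w$ is bounded and $p,q\to\infty$. Use the bases from Lemma \ref{lem:signal}, and put $\pi_a=e_d^{-1}\sum_{|J|=d,\,J\ni a}\lambda_J$, so that $\sum_a\pi_a=d$. For $a\ne b$, Step 2 of that proof shows that $f_a\otimes g_b$ is an eigenvector of $K$ with eigenvalue $e_d^{-1}\sum_{|J|=d,\ a,b\notin J}\lambda_J$. This eigenvalue lies in $[0,1]$ and is at least $1-\pi_a-\pi_b$. The orthogonal complement of these eigenvectors has dimension $\min(q,D)$. Therefore
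\[
\|K-I\|_F^2\le d(q+D)+C\min(q,D)=o(qD).
\]
As a function of $K$, $s_0$ is a seminorm bounded by $C\tau\|K\|_F$. Replacing $K$ by $I$ therefore changes it by $o(\sigma)$.

By \eqref{eq:qf}, $\Gamma_i-2\Omega_i$ has bounded norm and rank at most $p$. So $\|\Gamma_i\|_F=\sqrt2\tr\Sigma_i^2+O(\sqrt p)$ uniformly in $i$, and
\begin{equation}\label{eq:KI}
2\sum_i\|\Gamma_i\|_F^2/N_{ii}\sim4\sigma^2 .
\end{equation}
This proves $s_0\sim2\sigma$. Finally $\bar s^2-\sigma^2\le C\min(pq/n,\Delta\tau)$ by \eqref{eq:Kii} and \eqref{eq:KR}. This is $O(\sigma^2)$ in both stated cases.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Under $H_0$ we have $\theta=0$, $t=\kappa=\eta$, $w=2$ and $Z_{l0}=Z_{0l}=0$. By Lemma \ref{lem:reg}(a) and \eqref{eq:inf}, $s_0^2\asymp\sigma^2\asymp qD/n^2$. The remainder $\mathcal R$ is a sum of terms multilinear in at least three distinct $\xi_\mu$, so it is orthogonal to $\mathcal Q$.

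(a) If $\eta\sigma\to0$, then $\E\mathcal R^2=o(\sigma^2)$ by \eqref{eq:rem}. For the converse, fix $i<j$. The component of $T_{d+1}$ that involves exactly two observations from each of the groups $i,j$, and no others, is
\[
\frac1{N_{ii}N_{jj}}\sum_{a\ne b,\ a'\ne b'}h_{ij}(\xi_{ia},\xi_{ib},\xi_{ja'},\xi_{jb'}),
\]
where
\[
h_{ij}(x,y,x',y')=\sum_{|J|=d-1,\ i,j\notin J}\det(G_J)
\big\{\ip x{\Pi_J^\perp y}\ip{x'}{\Pi_J^\perp y'}-\ip x{\Pi_J^\perp y'}\ip{x'}{\Pi_J^\perp y}\big\}.
\]
Let $\tilde h_{ij}$ be its symmetrization in $(x,y)$ and in $(x',y')$. Since $\Gamma_i,\Gamma_j\succeq cI$, the component has variance at least $cn^{-4}\|\tilde h_{ij}\|_F^2$. Pairing $\tilde h_{ij}$ with the tensor $\sum_{r,r'}g_r\otimes g_r\otimes g_{r'}\otimes g_{r'}$, which has norm $D$, gives
\[
\|\tilde h_{ij}\|_F\ge\frac{(D-d+1)(D-d)}D\sum_{|J|=d-1,\ i,j\notin J}\det G_J .
\]
The last sums add up over $i<j$ to $\binom{q-d+1}2e_{d-1}$. Orthogonality and the Cauchy--Schwarz inequality now give
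\[
\E\mathcal R^2\ge cn^{-4}D^2q^2\kappa^2\ge c\,\eta^2\sigma^4 .
\]
So $\Var(T_{d+1})\sim e_d^2s_0^2$ forces $\eta\sigma\to0$.

(b) Suppose that $pq\to\infty$ and $\eta\sigma\to0$. Since $\eta\ge c/(pq)$, we have $n\sqrt q\to\infty$. Thus Assumption \ref{a2} holds and Theorem \ref{thm:clt} applies.

Conversely, suppose that $S=T_{d+1}/(e_ds_0)\dto\mathcal N(0,1)$. A polynomial of degree $r$ in Gaussian variables has $L^4$ norm at most $3^{r/2}$ times its $L^2$ norm \cite[Chapter 5]{Jan}, and $S$ has degree at most $4(d+1)$. Tightness and the Paley--Zygmund inequality imply that $\E S^2$, and hence $\E S^4$, is bounded. So $\E S^2\to1$, and (a) gives $\eta\sigma\to0$ and $\mathcal R=o_P(s_0)$.

If $pq$ were bounded along a subsequence, then $n\to\infty$ and $s_0\asymp1/n$ along it. With $\bar\xi_i=n_i^{-1}\sum_a\xi_{ia}$,
\[
\mathcal Q=\ip{\bar\xi}{K\bar\xi}+\sum_i\frac{\ip{\bar\xi_i}{K_{ii}\bar\xi_i}}{n_i-1}-\sum_{i,a}\frac{\ip{\xi_{ia}}{K_{ii}\xi_{ia}}}{N_{ii}}
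\ge-\sum_{i,a}\frac{\|\xi_{ia}\|_F^2}{N_{ii}} .
\]
The law of large numbers then gives $\P(S\ge-C)\to1$, which contradicts normality.\qed

\section{Proofs of Theorems \ref{thm:var} and \ref{thm:power}}\label{app:var}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Write $A=M+X$ and $B=M+X'$ in \eqref{eq:Vhat}. Since $2m_i\ge n_i/4$, the bounds \eqref{eq:terms} apply. Let $V^\circ$ be $\hat V_{d+1}$ with the derivatives evaluated at $(M,M)$. Then $\E V^\circ=e_d^2s_0^2$.

The bilinear form $E_{ij}=\partial_{ij}F_{d+1}(A,B)-\partial_{ij}F_{d+1}(M,M)$ does not involve $A_i$ or $B_j$. It is therefore independent of the observations that define them. The covariance of $\Xi_{ia}$ is $4m_i$ times that of $X_i$, and $16m_im_j\le2N_{ij}$. The triangle inequality for the Euclidean norm gives
\begin{equation}\label{eq:Vrem}
\E\big(\hat V_{d+1}^{1/2}-(V^\circ)^{1/2}\big)^2\le\sum_{i,j}\E\big\{E_{ij}[X_i,X'_j]\big\}^2
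=\sum_{l+m\ge3}lm\,\E Z_{lm}^2\le Ce_d^2w^2\epsilon\sigma^2 .
\end{equation}
The equality holds because each orthogonal component of $Z_{lm}$ occurs for exactly $lm$ pairs $(i,j)$.

Next, $V^\circ/e_d^2=\sum_{\mu,\nu}h_{\mu\nu}^2$, where $h_{\mu\nu}=(2N_{ij}m_im_j)^{-1/2}\ip{\Xi_\mu}{K_{ij}\Xi'_\nu}$. Define $\bar h_{\mu\nu}$ by using $\bar\chi$ in place of $\chi$. Lemma \ref{lem:trunc} and \eqref{eq:inf} give
\[
\E\sum_{\mu,\nu}(h_{\mu\nu}-\bar h_{\mu\nu})^2\le C\rho\sigma^2,\qquad
(\E\bar h_{\mu\nu}^4)^{1/2}\le C_\rho\frac{\|\tilde K_{ij}\|_F^2}{n_i^2n_j^2}.
\]
By \eqref{eq:inf}, the last array has row and column sums at most $C_\rho\tau'\sigma$ and total sum at most $C_\rho\sigma^2$. Two terms $\bar h_{\mu\nu}$ in different rows and different columns are independent. Hence $\Var(\sum\bar h_{\mu\nu}^2)\le C_\rho\tau'\sigma^3=o(\sigma^4)$. Letting $\rho\downarrow0$ gives $V^\circ/e_d^2=s_0^2+o_P(\sigma^2)$.

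Together with \eqref{eq:Vrem}, this proves the first claim. The second follows from Theorem \ref{thm:clt} and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
By passing to subsequences, it suffices to treat two cases.

Suppose that $\Delta=O(\sigma)$. Then $\eta\sigma\to0$. Indeed, for bounded $d$, Lemma \ref{lem:sym} with $d-1$ in place of $d$ gives $\lambda_d\ge1/\kappa-\Delta$. So $\eta\Delta\to0$ and $\theta=\Delta\{1+o(1)\}$. By \eqref{eq:KR}, $s_1=o(\sigma)$, and so $s\sim s_0\asymp\sigma$. Theorems \ref{thm:clt} and \ref{thm:var} show that $T_{d+1}/\hat V_{d+1}^{1/2}-\Delta/s_0\dto\mathcal N(0,1)$.

Suppose that $\Delta/\sigma\to\infty$. Lemma \ref{lem:sym} and Assumption \ref{a3} give $\theta/\sigma\to\infty$, and then \eqref{eq:eps} gives $w\sigma=o(\theta)$. The bounds \eqref{eq:KR}--\eqref{eq:inf} and \eqref{eq:Vrem} do not need $w$ to be bounded. They yield
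\[
\Var(T_{d+1})+\E\hat V_{d+1}\le Ce_d^2(w\theta\tau+w^2\sigma^2)=o(e_{d+1}^2).
\]
Hence $\E\phi\to1$. Also $\Delta/s_0\ge\theta/(Cw\sigma)\to\infty$, so the formula holds.
\end{proof}

For Remark \ref{rem:mc}, the average over $b$ random splits differs from $T_{d+1}$ in mean square by at most $\Var\{F_{d+1}(A,B)\}/b\le Ce_d^2(\bar s^2+w^2\sigma^2)/b$. As $b\to\infty$, this is $o(e_d^2s^2)$ under the conditions of Theorem \ref{thm:clt}. It is $o(e_{d+1}^2)$ when $\Delta/\sigma\to\infty$.

\section{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}

Every sequence in $\Theta$ is a regular design that satisfies Assumptions \ref{a1}--\ref{a3} and $2\sigma\le\{1+o(1)\}s_*$. Apply Lemma \ref{lem:reg}(b) and Theorem \ref{thm:power} along subsequences on which $\Delta/\sigma$ is bounded or diverges. This gives the claim on size and $\liminf\inf_{\Theta_\gamma}\E\phi\ge\Phi(\gamma-z_\alpha)$. It remains to bound the power of an arbitrary test. Fix $\gamma'>\gamma$.

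\emph{Step 1: fixed groups that keep $\eta$ small.} For $1\le j<d$, let $\mathbf C_j$ be diagonal with entries $\cos\{\pi j(2a-1)/(2p)\}$, $1\le a\le p$. These matrices are orthogonal to $I$ and to each other, and $\|\mathbf C_j\|_F^2=p/2$. Put $\Psi_0=I$ and $\Psi_j=(I+\mathbf C_j)/2$. The dual basis consists of $(I-2\sum_j\mathbf C_j)/p$ and the matrices $4\mathbf C_j/p$. So the inverse of the Gram matrix of the $\Psi_j$ has trace at most $10d/p$.

Assign each $\Psi_j$ to $q_0=\lceil10ds_*/(p\delta)\rceil$ groups. This uses $dq_0=o(q)$ groups. By eigenvalue interlacing, $\eta\le10d/(pq_0)\le\delta/s_*$, whatever the other covariance matrices are.

\emph{Step 2: the prior.} Let $\mathcal I$ be the set of remaining groups, and let $m=\lfloor p/2\rfloor$. Let $W_i$, $i\in\mathcal I$, be the adjacency matrices of independent uniform perfect matchings of $\{1,\dots,2m\}$, with independent uniform signs on the edges. Pad them with zeros if $p$ is odd. Put
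\[
b_i^2=\frac{2\gamma'n_i^{-2}}{(\sum_jn_j^{-2})^{1/2}},\qquad \beta=\frac1{1+\max_ib_i}.
\]
Then $n_ib_i^2\asymp q^{-1/2}$ and $\beta\to1$. For $i\in\mathcal I$ take $\Sigma_i=\beta I$ under the null law $\P_0$, and $\Sigma_i=\beta(I+b_iW_i)$ under the prior. Eventually the null point lies in $\Theta_0$ and every draw from the prior lies in $\Theta$. Moreover $2\sigma\sim s_*$, uniformly over these points.

The $W_i$ are orthogonal to all diagonal matrices. So $G=G^0+\beta^2G^W$, where $G^0$ is the null Gram matrix, of rank $d$, and $G^W_{ij}=b_ib_j\ip{W_i}{W_j}$ on $\mathcal I\times\mathcal I$. Since $\Delta$ is the minimum of $\tr\{(I-P)G\}$ over orthogonal projections $P$ of rank $d$,
\[
\tr G^W-\sqrt d\,\|G^W\|_F\le\Delta/\beta^2\le\tr G^W .
\]
We have $\tr G^W=2m\sum_{i\in\mathcal I}b_i^2\sim\gamma's_*$. For $i\ne j$, $\E\ip{W_i}{W_j}^2=4m/(2m-1)$. Hence $d\,\E\|G^W\|_F^2\le Cs_*^2d(q^{-1}+p^{-2})=o(s_*^2)$, and $\Delta/s_*\to\gamma'$ in prior probability.

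In particular the prior mass of $\Theta_\gamma$ tends to one. Theorem \ref{thm:power} holds along every sequence and at every level. It follows that $S=T_{d+1}/\hat V_{d+1}^{1/2}$ converges in law to $\mathcal N(0,1)$ under $\P_0$ and to $\mathcal N(\gamma',1)$ under the mixture.

\emph{Step 3: the second moment.} Let $L$ be the likelihood ratio of the mixture with respect to $\P_0$. Gaussian integration gives
\[
\E_0L^2=\prod_{i\in\mathcal I}\E\det(I-b_i^2WW')^{-n_i/2},
\]
where $W,W'$ are independent signed matchings. Their union splits into alternating cycles, with a shared edge counted as a cycle of length two. On a cycle of length $2\ell$, the signed permutation $WW'$ has two cycles of length $\ell$. Both carry the product $\varsigma$ of the $2\ell$ edge signs. So this cycle contributes $(1-\varsigma b_i^{2\ell})^2$ to the determinant. The signs $\varsigma$ are independent and uniform. After averaging over them, each cycle contributes to the $i$th factor the amount
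\[
\varphi_\ell=\tfrac12\{(1-b_i^{2\ell})^{-n_i}+(1+b_i^{2\ell})^{-n_i}\}
=1+\tfrac12n_i(n_i+1)b_i^{4\ell}+O(n_i^4b_i^{8\ell}).
\]

Of the $(2m-1)!!$ matchings, exactly $2^mm!/\prod_\ell\{(2\ell)^{k_\ell}k_\ell!\}$ form $k_\ell$ cycles of length $2\ell$ with a given matching, for every $\ell$ \cite[Section VII.2]{Mac}. Put $a_m=4^{-m}\binom{2m}m$, the coefficient of $z^m$ in $(1-z)^{-1/2}$. The $i$th factor therefore equals
\[
\frac1{a_m}[z^m]\exp\Big(\sum_\ell\frac{\varphi_\ell z^\ell}{2\ell}\Big)=\sum_{j=0}^mh_j\frac{a_{m-j}}{a_m},
\qquad h(z)=\sum_jh_jz^j=\exp\Big(\sum_\ell\frac{(\varphi_\ell-1)z^\ell}{2\ell}\Big).
\]
Here $h_j\ge0$, $h_0=1$ and $h_1=(\varphi_1-1)/2$. Also $a_{m-1}/a_m=2m/(2m-1)$ and $a_{m-j}/a_m\le2^j$. The terms with $j\ge2$ thus sum to at most $h(2)-1-2h_1=O(n_i^4b_i^8)=O(q^{-2})$. So the $i$th factor is $1+\{1+o(1)\}n_i^2b_i^4/4$, uniformly in $i$. Since $\sum_{i\in\mathcal I}n_i^2b_i^4/4\to(\gamma')^2$, we get $\E_0L^2\to\exp\{(\gamma')^2\}$.

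\emph{Step 4: the power bound.} Let $N$ be standard normal, $f(z)=\exp\{\gamma'z-(\gamma')^2/2\}$, and $f_r=\min(f,r)$. By Step 2, $\E_0f_r(S)^2\to\E f_r(N)^2$ and $\E_0\{Lf_r(S)\}\to\E\{f(N)f_r(N)\}$. By Step 3, $\E_0L^2\to\E f(N)^2$. Therefore
\[
\E_0\{L-f_r(S)\}^2\to\E\{f(N)-f_r(N)\}^2,
\]
and the right side vanishes as $r\to\infty$. With $u=f(z_\alpha)$, any test $\psi$ satisfies
\[
\E_0(L\psi)\le\E_0|L-f_r(S)|+\E_0\{f_r(S)-u\}_++u\,\E_0\psi .
\]
If $\limsup\E_0\psi\le\alpha$, it follows that
\[
\limsup\E_0(L\psi)\le\E\{f(N)-u\}_++u\alpha=\Phi(\gamma'-z_\alpha).
\]
Since $\inf_{\Theta_\gamma}\E\psi\le\E_0(L\psi)+o(1)$, letting $\gamma'\downarrow\gamma$ completes the proof.\qed

\section{Proof of Theorem \ref{thm:safe}}\label{app:safe}

Put $\theta_j=e_j/e_{j-1}$ if $e_j>0$, and $\theta_j=0$ otherwise. This sequence is nonincreasing. Lemma \ref{lem:signal}, with $j$ in place of $d$, gives $\Lambda_{j,l}\le e_j\{3(j+1)\}^l$. This bound is trivial if $j=0$ or $e_j=0$. By \eqref{eq:Zlm} and Lemma \ref{lem:split}, for $j\le d+1$,
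\begin{equation}\label{eq:crude}
\Var(T_j)\le C\sum_{(l,m)\ne(0,0)}e_{j-l}e_{j-m}\sigma^{l+m},
\end{equation}
where $C$ depends only on $d$ and the bound for the fourth moments. In particular $\Var(T_j)\le Ce_j^2\sigma/\theta_j$ whenever $\theta_j\ge\sigma$.

Since $F_1$ is bilinear, $\hat V_1$ is the variable $V^\circ$ of Appendix \ref{app:var} with $K=I$ and $e_0=1$. The argument there and \eqref{eq:KI} give $\hat V_1/(4\sigma^2)\to1$ in probability. For $k\le d+1$ and $y\ge1$, possibly varying along the sequence, we claim:
\begin{itemize}
\item[(i)] if $\theta_k/(y\sigma)\to\infty$, then $\P\{\mathcal E_k(y)\}\to1$;
\item[(ii)] if $\theta_k\le\sqrt y\,\sigma$, then $\P\{\mathcal E_k(y)\}\le Cy^{-1/2}+o(1)$.
\end{itemize}
Claim (i) holds because $T_j/e_j\to1$ in probability for each $j\le k$. For (ii), let $j$ be the first index with $\theta_j\le\sqrt y\,\sigma$. Then \eqref{eq:crude} gives
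\[
\P(T_{j-1}<e_{j-1}/2)\le Cy^{-1/2},\qquad \E T_j^2\le Ce_{j-1}^2y\sigma^2 .
\]
So $\P(T_j>y\sigma e_{j-1}/2)\le C/y$. Since $\P(\hat V_1^{1/2}\ge\sigma)\to1$, claim (ii) follows. Choose $y_0\ge1$ such that $Cy_0^{-1/2}\le\alpha$ in (ii).

(a) Pass to a subsequence on which $\theta_d/\sigma$ diverges or is bounded. If it diverges, then $H_0$ and Assumptions \ref{a1}--\ref{a4} hold, so $\E\phi^*\le\E\phi\to\alpha$. If it is bounded, then $\P\{\mathcal E_d(\omega)\}\to0$ by (ii). Since $\theta_{d+1}=0$, claim (ii) also gives $\limsup\P\{\mathcal E_{d+1}(y_0)\}\le\alpha$.

(b) By Lemma \ref{lem:sym}, $\theta_d\ge\theta_{d+1}\ge\Delta/(d+1)$. Thus Assumption \ref{a3} holds, and $\E\phi\to1$ by Theorem \ref{thm:power}. By (i), $\P\{\mathcal E_{d+1}(y_0)\}\to1$.

(c) Lemma \ref{lem:sym} with $d-1$ in place of $d$ gives $\theta_d\ge\lambda_d/d$. By (i), $\P(\phi^*=\phi)\to1$. Theorem \ref{thm:power} and Lemma \ref{lem:reg}(b) give the formula.\qed

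\end{document}
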